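\documentclass[11pt]{article}

\usepackage[british]{babel}
\usepackage[margin=28mm]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wick}[1]{{:}#1{:}}
\DeclareMathOperator{\Var}{Var}

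\begin{document}

\title{The Exact Order of the Finite Element Error in the\\
  Stationary Distribution of SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  This article determines the total variation error which finite
  element discretisation causes in the stationary distribution of a
  stochastic reaction-diffusion equation.  On an interval we prove
  upper and lower bounds for measurable potentials, subject only to
  growth conditions.  With $n$ elements, the known rate $1/n$ holds
  precisely when the drift is locally square integrable.  We compute
  the leading constant and show that it vanishes only for affine
  drift.  Averaging the drift over the unresolved fluctuations gives
  the rate $1/n^2$.  In two space dimensions, for a renormalised
  potential of degree~$k$ and mesh size~$h$, the error is exactly of
  order $h^2|\log h|^{k-2}$.
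\end{abstract}

\bigskip

\noindent
\textbf{keywords:} SPDEs, finite elements, stationary distribution,
total variation, lower bounds


\section*{Introduction}

This article is concerned with the stochastic partial differential
equation (SPDE)
\begin{equation}\label{E:SPDE}
  \partial_t u = \partial_x^2 u + f(u) + \sqrt2\,\partial_t w
  \qquad \mbox{on $[0,\infty)\times[0,1]$,}
\end{equation}
driven by space-time white noise, with drift $f=F'$.  Its stationary
distribution~$\mu$ is a measure on paths, and for this reason the
equation can be used to sample conditioned diffusions \citep{HSV07}.
A finite element implementation with $n$ elements samples from a
different distribution~$\mu_n$.  \citet{Voss12} proved that the total
variation distance $\eps_n$ between $\mu_n$ and the law of the grid
values under~$\mu$ is $\CO(1/n)$, provided that $F\in\rC^2$ is bounded
from above and $F''$ is bounded.  This leaves open whether $1/n$ is
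the true rate, which potentials attain it, and what happens for the
others.  The hypotheses exclude, for instance, the Allen--Cahn
equation.

We answer these questions.  Theorem~\ref{T:main} bounds $\eps_n$ from
above and below by the same explicit local seminorm of~$F$, without
assuming even continuity.  Up to growth conditions at infinity, it
shows that $\eps_n=\CO(1/n)$ if and only if $f\in\rL^2_{\rm loc}$, and
that in this case
\begin{equation*}
  \lim_{n\to\infty} n\,\eps_n = \tfrac1{12}\,\E_\mu\bigl|A-\E_\mu A\bigr|,
  \qquad A=\int_0^1 F''(U_x)\,dx,
\end{equation*}
where $A$ is defined by continuous extension if $F\notin\rC^2$.  The
limit is zero only for affine~$f$.  A modified drift squares the error
bound and gives the rate $1/n^2$ (theorem~\ref{T:averaged}).  The same
modification leads to the exact order in two space dimensions
(theorem~\ref{T:2d}), a case left open by Voss.  We treat real-valued
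equations only.  For rough potentials and in two dimensions we
determine the order, but not a leading constant.

Later work on the numerical approximation of SPDEs has addressed
related but different errors.  \citet{Bre22} gives total variation
bounds for a time discretisation, and \citet{BBDV25} construct time
integrators of higher order for the stationary distribution.  For
trajectories, \citet{AGK26} reach spatial order almost $3/2$ in one
dimension, and \citet{MaZhu19} study Galerkin approximations on the
two-dimensional torus.  We know of no earlier improvement of Voss's
bound and of no lower bound for~$\eps_n$.

Several ingredients are taken from the literature.  The comparison of
densities through Brownian bridges between grid points is due to Voss.
Our upper bound is close to the Fourier estimates of \citet{Alt17},
who obtains the $\rL^2$-rate $n^{-(1+s)/2}$ for Riemann sums of
$\int F(W_x)\,dx$ when $W$ is a Brownian motion and $F\in\rH^s$; for
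indicator functions see \citet{NgoOga11}.  The Gaussian term
in~\eqref{E:limits} below also appears in the central limit theorem of
\citet{Alt19}.  The martingale decomposition is that of
\citet{GorLif78}.  The modified drift is the partial averaging of
\citet{DCF85}, whose effect on normalising constants was studied, by a
second order expansion, in \citet{PDF03}.  The main new step in one
dimension is the lower bound, which recovers the local regularity
of~$F$ from a distance between probability measures.

\bigskip

Sections \ref{S:SPDE} and~\ref{S:FE} describe the continuous and the
discretised stationary distributions.  The main result is stated and
proved in section~\ref{S:result}.  Section~\ref{S:averaged} treats the
modified drift and two-dimensional domains, and
section~\ref{S:examples} contains examples.


\section{The Infinite-Dimensional Equation}
\label{S:SPDE}

Let $\CL=\partial_x^2$ on $[0,1]$, with boundary conditions
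$\alpha_0u(0)-\beta_0u'(0)=0$ and $\alpha_1u(1)+\beta_1u'(1)=0$ for
which $\CL$ is negative definite.  Denote the smallest eigenvalue
of~$-\CL$ by~$\lambda_1$.  For $f=0$ the stationary distribution is
$\nu=\mathcal N(0,-\CL^{-1})$.  By \citet[section~1]{Voss12}, this is
the law of
\begin{equation*}
  U_x=(1-x)U_0+xU_1+B_x,
\end{equation*}
where $(U_0,U_1)$ is centred Gaussian, possibly degenerate, and $B$ is
an independent Brownian bridge.  Unless stated otherwise, $\E$ and
$\|\cdot\|_p$ refer to~$\nu$.  We write $N$ for a standard normal
variable, independent of everything else.  The constants $c,C>0$ may
change from line to line and never depend on the mesh size.

\begin{definition}
  A Borel function $F\colon\R\to\R$ is \emph{admissible} if
  \begin{equation*}
    F(u)\le C+\tfrac\lambda2u^2 \quad\mbox{for some $\lambda\in[0,\lambda_1)$,}
    \qquad
    |F(u)|\le C_\epsilon\,\e^{\epsilon u^2} \quad\mbox{for all $\epsilon>0$.}
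  \end{equation*}
  We write $\CR$ for the space of locally absolutely continuous $G$
  such that, for all $\epsilon>0$,
  \begin{equation*}
    \|G\|_{(\epsilon)}^2=\int_\R\bigl(G(u)^2+G'(u)^2\bigr)\e^{-\epsilon u^2}\,du<\infty.
  \end{equation*}
\end{definition}

For admissible $F$ we set
\begin{equation}\label{E:mu}
  V=\int_0^1F(U_x)\,dx,\qquad
  \frac{d\mu}{d\nu}=\rho=\frac{\e^V}{\E\,\e^V}.
\end{equation}
A potential which satisfies the hypotheses of Voss is admissible and
lies in~$\CR$, and then $\mu$ is the unique stationary distribution
of~\eqref{E:SPDE}.  In general we take~\eqref{E:mu} as the definition
of the stationary distribution; see \citet{BouZam14} for the dynamics
when $f$ is a measure.  The restriction $\lambda<\lambda_1$ is needed,
since $\E\,\e^V=\infty$ for $F(u)=\lambda_1u^2/2$.


\section{Finite Element Approximation}
\label{S:FE}

Let $n\ge2$ and $h=1/n$.  Let $\varphi_i$, $i\in I$, be the hat
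functions at the grid points $ih\in[0,1]$, omitting Dirichlet boundary
points.  With $M$ the mass matrix and $L$ the stiffness matrix
of~$\CL$, the coefficients $\mathbf u\in\R^I$ of the finite element
solution satisfy
\begin{equation}\label{E:FE}
  M\,d\mathbf u=\bigl(L\mathbf u+f_n(\mathbf u)\bigr)\,dt+\sqrt2\,M^{1/2}\,d\mathbf w,
  \qquad
  f_n(\mathbf u)_i=\int_0^1\varphi_i\,f\Bigl(\sum_j\mathbf u_j\varphi_j\Bigr)\,dx,
\end{equation}
where $\mathbf w$ is a standard Brownian motion.  Let
$\Pi U=(U_{ih})_{i\in I}$ and let $U^{(n)}=\E(U|\Pi)$ be the piecewise
linear interpolant of~$U$.  Then $U-U^{(n)}$ consists of $n$
independent Brownian bridges, independent of~$\Pi U$.  Its variance at
$x=(i+t)h$, $t\in[0,1]$, is $v_n(x)=ht(1-t)$.  Put
\begin{equation*}
  V_n=\int_0^1F(U^{(n)}_x)\,dx,\qquad
  \frac{d\hat\mu_n}{d\nu}=\rho_n=\frac{\e^{V_n}}{\E\,\e^{V_n}},\qquad
  \mu_n=\hat\mu_n\circ\Pi^{-1}.
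\end{equation*}
By \citet[sections 2 and~3]{Voss12}, $\mu_n$ is the stationary
distribution of~\eqref{E:FE}, and $\hat\mu_n$ is obtained from it by
filling in Brownian bridges.  Again we use these formulae as
definitions for general admissible~$F$.  The two errors considered by
Voss are
\begin{equation*}
  \eps_n=\|\mu\circ\Pi^{-1}-\mu_n\|_\TV=\E\bigl|\E(\rho|\Pi)-\rho_n\bigr|,
  \qquad
  \hat\eps_n=\|\mu-\hat\mu_n\|_\TV=\E|\rho-\rho_n|.
\end{equation*}

\begin{lemma}\label{L:int}
  Let $F$ be admissible.  There is a $q>1$ such that $\|\e^V\|_q$ and
  $\sup_n\|\e^{V_n}\|_q$ are finite.  For all $p<\infty$, so are
  $\|V\|_p$ and $\sup_n\|V_n\|_p$.
\end{lemma}

\begin{proof}
  If $q\lambda<\lambda_1$, then
  $\E\exp(\frac{q\lambda}2\int U^2)=\det(1+q\lambda\CL^{-1})^{-1/2}<\infty$.
  By Jensen's inequality the same bound holds with $U^{(n)}$ in place
  of~$U$.  The second claim follows from
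  $|V|,|V_n|\le C_\epsilon\exp(\epsilon\|U\|_\infty^2)$ and Fernique's
  theorem.
\end{proof}

The next lemma holds on any probability space and for any random
variable~$\Pi$.

\begin{lemma}\label{L:expand}
  Let $q>1$ and $p=3q/(q-1)$, and suppose that $\|\e^V\|_q$,
  $\|\e^{V'}\|_q$, $\|V\|_p$ and $\|V'\|_p$ are at most~$K$.  Put
  $\rho=\e^V/\E\,\e^V$, $\rho'=\e^{V'}/\E\,\e^{V'}$, $D=V-V'$ and
  $r=\|D\|_p$.  Then
  \begin{equation}\label{E:first}
    \rho-\rho'=\rho'\bigl(D-\E(\rho'D)\bigr)+\CO(r^2)=\CO(r).
  \end{equation}
  If $V'=\E(V|\Pi)$ and $Y=\Var(V|\Pi)$, then
  \begin{equation}\label{E:second}
    \E(\rho|\Pi)-\rho'=\tfrac12\rho'\bigl(Y-\E(\rho'Y)\bigr)+\CO(r^3).
  \end{equation}
  The remainders are measured in $\rL^1$, with constants depending on
  $K$ and $q$ only.
\end{lemma}

\begin{proof}
  Both $Z=\E\,\e^V$ and $Z'=\E\,\e^{V'}$ lie in $[\e^{-K},K]$.  Let
  $\tilde D=D+D^2/2$.  Since
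  $|\e^V-\e^{V'}(1+\tilde D)|\le(\e^V+\e^{V'})|D|^3$, H\"older's
  inequality gives $\e^V/Z'=\rho'(1+\tilde D)+\CO(r^3)$.  Hence
  $Z/Z'=1+\E(\rho'\tilde D)+\CO(r^3)=1+\CO(r)$ and
  \begin{equation*}
    (Z/Z')(\rho-\rho')=\rho'\bigl(\tilde D-\E(\rho'\tilde D)\bigr)+\CO(r^3).
  \end{equation*}
  This implies~\eqref{E:first}.  For~\eqref{E:second} we condition
  on~$\Pi$ and use $\E(\tilde D|\Pi)=Y/2$.
\end{proof}


\section{Main Result}
\label{S:result}

For $G\in\rL^2(\R)$, with unitary Fourier transform $\CF G$, define
\begin{equation*}
  \sigma_n(G)^2=\int_\R|\CF G(\xi)|^2\,
    \min\Bigl(\frac{\xi^2}{n^2},\frac1{\sqrt n\,|\xi|}\Bigr)\,d\xi.
\end{equation*}
We have $\sigma_n(G)\le n^{-1/2}\|G\|_{\rL^2}$, and $n\sigma_n(G)$
increases to $\|G'\|_{\rL^2}\in[0,\infty]$.  To localise we use the
partition of unity $\chi_k(u)=(1-|u-k|)^+$, $k\in\Z$.  We call $F$
\emph{quadratic} if it agrees almost everywhere with a polynomial of
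degree at most two.

\begin{theorem}\label{T:main}
  Let $F$ be admissible.  Then the following statements hold:
  \begin{enumerate}
  \item There are $c,C>0$ such that, for all $n$,
    \begin{equation*}
      \eps_n\le\hat\eps_n\le C\,b_n,\qquad
      b_n=\frac1n+\sum_{k\in\Z}\e^{-ck^2}\sigma_n(\chi_kF).
    \end{equation*}
  \item If $F$ is not quadratic and $\chi$ is Lipschitz with compact
    support, there is a $c_\chi>0$ such that, for all large~$n$,
    \begin{equation*}
      \eps_n\ge c_\chi\Bigl(\frac1n+\sigma_n(\chi F)\Bigr).
    \end{equation*}
  \item If $F\in\CR$, then
    \begin{equation}\label{E:limits}
      n\eps_n\to\tfrac1{12}\E_\mu\bigl|A-\E_\mu A\bigr|,\qquad
      n\hat\eps_n\to\tfrac1{12}\E_\mu\bigl|A-\E_\mu A+\sqrt{12Q}\,N\bigr|.
    \end{equation}
    Here $Q=\int_0^1f(U_x)^2\,dx$, and $A=A(F)$ is the random variable
    from lemma~\ref{L:limit}, which equals $\int_0^1F''(U_x)\,dx$ if
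    $F\in\rC^2$.
  \end{enumerate}
\end{theorem}

Thus $\eps_n=\CO(n^{-1/2})$ for every admissible~$F$, and
$\eps_n=\CO(1/n)$ forces $f\in\rL^2_{\rm loc}$.  Quadratic potentials
are dealt with in section~\ref{S:examples}.

\smallskip

The proof requires five lemmata.  Under $\P_a$, let $W$ be a Brownian
motion started at~$a$, with grid values $X_i=W_{ih}$ and
interpolant~$W^{(n)}$.  For a bounded Borel function $G$ with compact
support, put
\begin{equation*}
  \eta_i=\eta_i(G)=\int_{(i-1)h}^{ih}\bigl(G(W_x)-G(W^{(n)}_x)\bigr)\,dx,
  \qquad g(X_{i-1},X_i)=\E_a(\eta_i|X).
\end{equation*}
The function $g=g_G$ is symmetric, by time reversal of the Brownian
bridge, and $|g|\le2h\|G\|_\infty$.  We write $p_h$ for the density of
$\mathcal N(0,h)$.

\begin{lemma}\label{L:mart}
  There is a function $\psi$ with $\|\psi\|_\infty\le Ch\|G\|_\infty$
  such that
  \begin{equation*}
    \hat d_i=\eta_i+\psi(X_i)-\psi(X_{i-1}),\qquad
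    d_i=g(X_{i-1},X_i)+\psi(X_i)-\psi(X_{i-1})
  \end{equation*}
  are martingale differences under every~$\P_a$.  The functions
  $e_G(a)=\E_ad_1^2$ and $\hat e_G(a)=\E_a\hat d_1^2$ satisfy
  \begin{gather}
    c\,\sigma_n(G)^2\le n\int e_G\le n\int\hat e_G\le C\sigma_n(G)^2,\label{E:energy}\\
    \sigma_n(\chi G)\le C\Bigl(n\int\chi^2e_G\Bigr)^{1/2}
      +Ch\|\chi'\|_\infty\|G\|_{\rL^2}\label{E:cutoff}
  \end{gather}
  for all bounded Lipschitz functions~$\chi$.  Moreover, for $m\ge2$,
  \begin{equation}\label{E:ends}
    \int_\R\E_a\Bigl[\E_a\Bigl(\sum_{i=1}^m\eta_i\Bigm|X_m\Bigr)^2\Bigr]\,da
    \le16h^2\|G\|_{\rL^2}^2.
  \end{equation}
  All constants are universal.
\end{lemma}

\begin{proof}
  Write $W_{ht}=a+\sqrt h\,\omega_t$ with a standard Brownian
  motion~$\omega$, and let $z=\sqrt h\,\xi$ and $\theta=z^2/2$.  For
  fixed~$\omega$, the function $a\mapsto\eta_1$ is obtained from $G$
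  by the Fourier multiplier $h\zeta(z)$, where
  \begin{equation*}
    \zeta(z)=\int_0^1\bigl(\e^{\ii z\omega_t}-\e^{\ii zt\omega_1}\bigr)\,dt.
  \end{equation*}
  Define
  \begin{equation*}
    \kappa(z)=\frac{\E\zeta(z)}{1-\e^{-\theta}}
    =\frac{\int_0^1(\e^{-\theta t}-\e^{-\theta t^2})\,dt}{1-\e^{-\theta}}
    =\frac2{z^2}-\frac{\int_0^z\e^{-s^2/2}\,ds}{z(1-\e^{-z^2/2})}.
  \end{equation*}
  This function is smooth, even and strictly negative, with
  $\kappa(0)=-1/6$, and $\kappa,\kappa',\kappa''$ are $\CO(1/|z|)$ at
  infinity.  Thus $\kappa\in\rH^2(\R)$, and so
  $\kappa(z)=\int\check\kappa(y)\e^{\ii zy}\,dy$ with
  $\int(1+|y|)|\check\kappa(y)|\,dy<\infty$.  Let
  $\psi(a)=h\int\check\kappa(y)G(a+\sqrt h\,y)\,dy$.  The continuous
  functions $\psi(a)-\E_a\psi(X_1)$ and $\E_a\eta_1$ have the same
  Fourier transform.  This proves the martingale property.

  By Plancherel's theorem,
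  \begin{equation*}
    \int\hat e_G=h^2\int|\CF G(\xi)|^2\,
      \E\bigl|\zeta(z)+\kappa(z)(\e^{\ii z\omega_1}-1)\bigr|^2\,d\xi.
  \end{equation*}
  We have $\E|\zeta|^2\le z^2/6$ and
  \begin{equation}\label{E:two}
    \E\Bigl|\int_0^1\e^{\ii z\omega_t}dt\Bigr|^2\le\frac2\theta,\qquad
    \E\Bigl|\int_0^1\e^{\ii zt\omega_1}dt\Bigr|^2
      =\int_0^1\!\!\int_0^1\e^{-\theta(t-s)^2}ds\,dt\sim\frac{\sqrt{2\pi}}{|z|}
  \end{equation}
  as $|z|\to\infty$.  Hence the weight in the integral is at most
  $C\min(z^2,1/|z|)$, which gives the last inequality
  in~\eqref{E:energy}.  The middle one is Jensen's inequality.  For
  the first, note that $g(a,b)$ is symmetric and $\psi(b)-\psi(a)$ is
  antisymmetric, so they are orthogonal with respect to
  $p_h(b-a)\,da\,db$.  Therefore $\int e_G$ is given by the same
  formula with the weight
  \begin{equation*}
    \E\bigl|\E(\zeta(z)|\omega_1)\bigr|^2+2\kappa(z)^2(1-\e^{-\theta}).
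  \end{equation*}
  The second term is at least $cz^2$ on bounded sets.  The first is at
  least $c/|z|$ for large~$|z|$, by~\eqref{E:two} and the triangle
  inequality.  This proves~\eqref{E:energy}.

  Next, $d_1(G)=h\int G(a+\sqrt h\,y)\,\pi(dy)$, where the signed
  measure $\pi$ depends only on~$\omega_1$ and satisfies
  $\int|y|\,|\pi|(dy)\le C(1+|\omega_1|)$.  Consequently
  \begin{equation*}
    |d_1(\chi G)-\chi(a)d_1(G)|
    \le h^{3/2}\|\chi'\|_\infty\int|y|\,|G(a+\sqrt h\,y)|\,|\pi|(dy).
  \end{equation*}
  By Minkowski's inequality, the norm of the right-hand side in
  $\rL^2(da\otimes d\omega)$ is at most
  $Ch^{3/2}\|\chi'\|_\infty\|G\|_{\rL^2}$.  Together
  with~\eqref{E:energy} for $\chi G$, this gives~\eqref{E:cutoff}.

  Finally, let $T=mh$ and $v(x)=x(T-x)/T$.  Given $X_m$, the variables
  $W_x$ and $W^{(n)}_x$ have the same mean, and variances $v(x)$ and
  $v(x)-v_n(x)$.  For fixed $X_m-X_0$, the conditional expectation
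  in~\eqref{E:ends} is thus obtained from $G$ by a multiplier of
  modulus at most
  \begin{equation*}
    \int_0^T\e^{-\xi^2(v-v_n)/2}\bigl(1-\e^{-\xi^2v_n/2}\bigr)\,dx
    \le2h+2\int_0^\infty\frac{\xi^2h}8\,\e^{-\xi^2x/8}\,dx\le4h.
  \end{equation*}
  Here we used $v_n\le h/4$, and $v-v_n\ge\min(x,T-x)/4$ on $[h,T-h]$.
\end{proof}

For locally bounded Borel $G$, let
$D_n(G)=\int_0^1\bigl(G(U_x)-G(U^{(n)}_x)\bigr)\,dx$.

\begin{lemma}\label{L:moments}
  Let $2\le p<\infty$.  If $G$ is bounded with compact support, then
  \begin{equation}\label{E:moments}
    \Bigl\|\sum_{i=1}^m\eta_i\Bigr\|_{\rL^p(\P_a)}
    \le C_p\bigl(\sigma_n(G)+h\|G\|_\infty\bigr)
    \qquad\forall a\in\R,\ m\le n.
  \end{equation}
  For every locally bounded $G$,
  \begin{equation}\label{E:Dn}
    \|D_n(G)\|_p\le C_p\sum_{k\in\Z}\e^{-c_pk^2}
      \bigl(\sigma_n(\chi_kG)+h\|\chi_kG\|_\infty\bigr).
  \end{equation}
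\end{lemma}

\begin{proof}
  Let $s=\sigma_n(G)+h\|G\|_\infty$.  We have $|\hat d_i|\le Cs$ and,
  by~\eqref{E:energy},
  \begin{equation*}
    \sup_a\E_a\sum_{i=0}^{n-1}\hat e_G(X_i)
    \le\sup\hat e_G+\sum_{i=1}^{n-1}(2\pi ih)^{-1/2}\int\hat e_G\le Cs^2.
  \end{equation*}
  Expanding the power and applying the Markov property repeatedly, we
  get $\E_a(\sum_{i<n}\hat e_G(X_i))^j\le j!\,(Cs^2)^j$ for all
  $j\in\mathbb N$.  The inequality
  \begin{equation*}
    \Bigl\|\sum_i\hat d_i\Bigr\|_p
    \le C_p\Bigl\|\sum_i\hat e_G(X_{i-1})\Bigr\|_{p/2}^{1/2}
      +C_p\bigl\|\max_i|\hat d_i|\bigr\|_p
  \end{equation*}
  of \citet[theorem~21.1]{Bur73} now gives~\eqref{E:moments}, since
  $\sum\eta_i-\sum\hat d_i=\psi(X_0)-\psi(X_m)$.

  On $[0,2/3]$, compare $U$ with a Brownian motion started from the
  law of~$U_0$.  Both processes are Brownian bridges given their end
  points, and the end points have equivalent Gaussian laws.  The
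  density of the first process with respect to the second is therefore
  in $\rL^r$ for some $r>1$.  The same holds for $U_{1-x}$.  We split
  $D_n(G)$ at the grid point $\lfloor n/2\rfloor h$ and
  apply~\eqref{E:moments} and H\"older's inequality to both parts.
  This gives $\|D_n(G)\|_p\le C_ps$ for all~$p$.

  For general $G$ we have $D_n(G)=\sum_kD_n(\chi_kG)$, and the $k$th
  term vanishes unless $\|U\|_\infty\ge|k|-1$.  This event has
  probability at most $C\e^{-ck^2}$, so \eqref{E:Dn} follows from the
  Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{L:limit}
  For $G\in\CR$ let $Q(G)=\int_0^1G'(U_x)^2\,dx$.  There is a random
  variable $A(G)$, linear in~$G$, such that
  \begin{equation}\label{E:AQ}
    12n\,\E\bigl(D_n(G)\big|\Pi\bigr)\to A(G),\qquad
    12n^2\Var\bigl(D_n(G)\big|\Pi\bigr)\to Q(G)
  \end{equation}
  in $\rL^p$ for all $p<\infty$.  For every $p$ there is an
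  $\epsilon>0$ with
  \begin{equation}\label{E:uniform}
    n\|D_n(G)\|_p+\|A(G)\|_p+\|Q(G)^{1/2}\|_p\le C\|G\|_{(\epsilon)}.
  \end{equation}
  If $G\in\CR\cap\rC^2$, then $A(G)=\int_0^1G''(U_x)\,dx$.
\end{lemma}

\begin{proof}
  The bound on $n\|D_n(G)\|_p$ follows from~\eqref{E:Dn}, because
  $\sigma_n(\chi_kG)+h\|\chi_kG\|_\infty\le Ch\|\chi_kG\|_{\rH^1}$.

  Let first $G\in\rC^2_c$ and put $\beta=U-U^{(n)}$.  By Taylor's
  formula,
  \begin{equation*}
    nD_n(G)=P_n+\frac n2\int_0^1G''(U^{(n)})\beta^2\,dx+o(1),
    \qquad P_n=n\int_0^1G'(U^{(n)})\beta\,dx,
  \end{equation*}
  in every~$\rL^p$.  The integrals of $\beta^2$ over the cells are
  i.i.d., each distributed as $h^2\int_0^1B^2$, with mean $h^2/6$.
  The law of large numbers gives
  \begin{equation}\label{E:Taylor}
    nD_n(G)=P_n+\frac1{12}\int_0^1G''(U^{(n)})\,dx+o(1)
  \end{equation}
  in every~$\rL^p$.  Given $\Pi$, the variable $P_n$ is centred
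  Gaussian.  Since $\Var\int_0^1B=1/12$, its conditional variance
  converges boundedly to $Q(G)/12$.  This proves \eqref{E:AQ}, and
  hence~\eqref{E:uniform}, for $G\in\rC^2_c$.

  Now $\rC^2_c$ is dense in $\CR$ for each of the norms
  $\|\cdot\|_{(\epsilon)}$.  The map $A$ extends by continuity, and
  the bound on $Q^{1/2}$ extends by Fatou's lemma.  The expressions
  $Q(G)^{1/2}$ and $\Var(D_n(G)|\Pi)^{1/2}$ are seminorms in~$G$, so
  the uniform bound~\eqref{E:uniform} extends~\eqref{E:AQ} to~$\CR$.
  The last claim follows by multiplying $G$ with smooth cutoffs.
\end{proof}

The preprint version of \citet{Voss12} estimates the quadratic Taylor
term by $\CO(n^{-3/2})$.  That term is in fact of order $1/n$.  This
does not affect the theorem stated there, but it is the source of the
first limit in~\eqref{E:limits}.

\smallskip

We turn to the lower bound.  Let $\bar\P=\int_\R\P_a\,da$, a
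translation invariant measure, and denote the integral with respect to
it by~$\bar\E$.  Given $m$, write $X=(X_0,\dots,X_m)$ and let $X'$ be
a conditionally independent copy of $X$ given $(X_0,X_m)$.  Put
\begin{equation*}
  \Theta(G)=\sum_{i=1}^m\bigl(g_G(X_{i-1},X_i)-g_G(X'_{i-1},X'_i)\bigr),
  \qquad
  \Omega_r=\Bigl\{\max_{i\le m}\max(|X_i|,|X_i'|)\le r\Bigr\}.
\end{equation*}

\begin{lemma}\label{L:block}
  Let $F$ be admissible and fix $R,K\ge1$.  There is a constant $C$
  such that the following holds for all large~$n$.  If
  $2\le m\le n/3$, $\delta\ge h^{1/3}$ and $r+\delta\le R$, and if $G$
  has compact support, $|G|\le K$ and $G=F$ on
  $[-r-\delta,r+\delta]$, then
  \begin{equation*}
    \bar\E\bigl[|\Theta(G)|\,1_{\Omega_r}\bigr]\le C(\eps_n+h).
  \end{equation*}
  For fixed continuous $G$, the term $h$ can be replaced by $o(h)$.
\end{lemma}

\begin{proof}
  Let $\gamma(a,b)=\log\E_a(\e^{\eta_1(F)}|X_1=b)$, which is finite
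  for large~$n$.  The bridges on different cells are independent, so
  the density of $\mu\circ\Pi^{-1}$ with respect to $\mu_n$ is
  proportional to $\exp\sum_{i=1}^n\gamma(U_{(i-1)h},U_{ih})$.
  Consider the marginals of the two measures on the $m+1$ consecutive
  grid points starting at $\lceil n/3\rceil h$.  These points lie in
  $[1/3,3/4]$.  Both measures have Lebesgue densities which are
  products of nearest neighbour factors.  The ratio of the marginal
  densities at $X$ is therefore of the form
  \begin{equation*}
    \exp\bigl(\Xi(X)+\phi(X_0,X_m)\bigr),\qquad
    \Xi(X)=\sum_{i=1}^m\gamma(X_{i-1},X_i),
  \end{equation*}
  for some function~$\phi$.

  On $[-R,R]^{m+1}$ the marginal density of~$\mu$ is at least
  $c\prod_ip_h(X_i-X_{i-1})$.  Indeed, this holds for $\nu$ restricted
  to $\{|U_0|,|U_1|\le1\}$.  Given $U_0$, $U_1$ and the $m+1$ values,
  the path stays in $[-R-1,R+1]$ with probability at least
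  $c(1-2\e^{-2/h})^m\ge c'$, and on this event $\rho\ge c$.  Passing
  to marginals does not increase the total variation distance, and
  $|1-\e^{-t}|\ge\frac12\min(1,|t|)$.  Thus
  \begin{equation*}
    \bar\E\bigl[\min\bigl(1,|\Xi(X)+\phi(X_0,X_m)|\bigr)\,1_{\{\max|X_i|\le R\}}\bigr]\le C\eps_n.
  \end{equation*}
  The same holds for $X'$.  Taking the difference removes~$\phi$:
  \begin{equation}\label{E:Xi}
    \bar\E\bigl[\min\bigl(1,|\Xi(X)-\Xi(X')|\bigr)\,1_{\Omega_r}\bigr]\le C\eps_n.
  \end{equation}

  Let $|a|,|b|\le r$ and condition on $X_0=a$, $X_1=b$.  Then
  $\eta_1(F)=\eta_1(G)$ unless the bridge deviates from its chord by
  more than~$\delta$, which has probability at most
  $2\e^{-2\delta^2/h}\le2\exp(-2h^{-1/3})$.  The quadratic upper bound
  on~$F$ shows that $\e^{2\eta_1(F)}$ has bounded expectation, and
  $|\eta_1(G)|\le2Kh$.  Hence
  \begin{equation*}
    |\gamma(a,b)-g_G(a,b)|\le C\,\E_a\bigl(\eta_1(G)^2\big|X_1=b\bigr)+Ch^3\le Ch^2.
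  \end{equation*}
  If $G$ is continuous, it is uniformly continuous and this bound is
  $o(h^2)$, uniformly in $a$ and~$b$.  On $\Omega_r$ we thus have
  $|\Xi(X)-\Xi(X')-\Theta(G)|\le Ch$, or $o(h)$ respectively.  Since
  $|\Theta(G)|\le4K$ and $\bar\P(\Omega_r)\le2R$, the claim follows
  from~\eqref{E:Xi}.
\end{proof}

The variance of $\Theta$ detects $\sigma_n$, but lemma~\ref{L:block}
controls only an $\rL^1$-norm on a bounded window, and $F$ may be much
rougher outside this window.  We overcome this by iterating over
nested windows.

\begin{lemma}\label{L:local}
  Let $F$ be admissible and let $\chi$ be Lipschitz with compact
  support.  Then $\sigma_n(\chi F)\le C(\eps_n+h)$ for all large~$n$.
\end{lemma}

\begin{proof}
  Choose $R\ge2$ such that $\chi$ is supported in $[-R+1,R-1]$.  For
  $\delta_0\le1/8$, to be fixed below, let $\delta_j=2^{-j}\delta_0$
  and $r_j=R-8\delta_j$, so that $r_{j+1}=r_j+4\delta_j$.  Let
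  $\tau_j$ be the piecewise linear cutoff which equals $1$ on
  $[-r_j,r_j]$ and vanishes outside $[-r_j-\delta_j,r_j+\delta_j]$.
  Put $G_j=\tau_jF$ and $s_j=\sigma_n(G_j)+h$.  The $G_j$ are
  uniformly bounded and supported in $[-R,R]$, so $s_j\le C\sqrt h$.
  We claim that, if $\delta_0$ is small enough,
  \begin{equation}\label{E:iterate}
    s_j\le C\delta_j^{-7}(\eps_n+h)+\delta_js_{j+1}\qquad\forall j\ge0.
  \end{equation}
  In the proof of the claim, constants depend neither on $j$ nor
  on~$\delta_0$.

  Write $\delta=\delta_j$ and $G=G_{j+1}$.  If $\delta^3<2h$, then
  $s_j\le C\sqrt h\le C\delta^{-3/2}h$ and we are done.  Otherwise let
  $m=\lfloor\delta^3/h\rfloor$, so that $2\le m\le n/3$ and
  $T=mh\in[\delta^3/2,\delta^3]$.  For the rest of this proof,
  $\|\cdot\|_p$ refers to the restriction of $\bar\P$ to
  $\{|X_0|\le r_j+2\delta\}$, a measure of mass at most~$2R$.

  By orthogonality of the $d_i$, symmetry of the heat kernel and
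  Chebyshev's inequality,
  \begin{equation*}
    \Bigl\|\sum_{i=1}^md_i\Bigr\|_2^2
    =\sum_{i=0}^{m-1}\int e_G(b)\,\P_b\bigl(|X_i|\le r_j+2\delta\bigr)\,db
    \ge\frac T2\,n\int\tau_j^2e_G.
  \end{equation*}
  The sum $S=\sum_{i\le m}g_G(X_{i-1},X_i)$ differs from
  $\sum_{i\le m}d_i$ by at most~$Ch$.  For $\Theta=\Theta(G)$ we have
  $\|\Theta\|_2^2=2\|S-\bar\E(S|X_0,X_m)\|_2^2$, and
  $\|\bar\E(S|X_0,X_m)\|_2\le Ch$ by~\eqref{E:ends}.  Since
  $G_j=\tau_jG$, inequality~\eqref{E:cutoff} now gives
  \begin{equation}\label{E:sj}
    s_j\le C\delta^{-3/2}\bigl(\|\Theta\|_2+h\bigr).
  \end{equation}

  On the other hand, $\|\Theta\|_4\le Cs_{j+1}$ by~\eqref{E:moments}
  and Jensen's inequality.  Let $r=r_j+3\delta$.  Then $G=F$ on
  $[-r-\delta,r+\delta]$, so lemma~\ref{L:block} applies.  The
  complement of $\Omega_r$ has measure at most
  $C\e^{-\delta^2/(2T)}\le C\e^{-1/(2\delta)}$.  By H\"older's
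  inequality,
  \begin{equation*}
    \|\Theta\|_2
    \le\|\Theta1_{\Omega_r}\|_1^{1/3}\|\Theta\|_4^{2/3}+\|\Theta\|_4\|1_{\Omega_r^c}\|_4
    \le C(\eps_n+h)^{1/3}s_{j+1}^{2/3}+C\e^{-1/(8\delta)}s_{j+1}.
  \end{equation*}
  Inserting this into~\eqref{E:sj} and using Young's inequality, we
  find
  \begin{equation*}
    s_j\le C\delta^{-13/2}(\eps_n+h)
      +\bigl(\tfrac12\delta+C\delta^{-3/2}\e^{-1/(8\delta)}\bigr)s_{j+1}.
  \end{equation*}
  For small $\delta_0$ this proves~\eqref{E:iterate}.

  Since the $s_j$ are bounded, iteration gives
  $s_0\le C(\eps_n+h)\sum_j\delta_j^{-7}\prod_{i<j}\delta_i$, and this
  series converges.  Finally $\chi F=\chi G_0$, so
  $\sigma_n(\chi F)\le Cs_0$ by \eqref{E:energy} and~\eqref{E:cutoff}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{T:main}]
  We have $V-V_n=D_n(F)$.  The first statement follows from
  lemma~\ref{L:int}, \eqref{E:first} and~\eqref{E:Dn}.

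  For the second statement, by lemma~\ref{L:local}, it suffices to
  show that $F$ is quadratic if $n\eps_n\to0$ along a subsequence.  In
  this case $n\sigma_n(\chi F)$ is bounded along the subsequence for
  every~$\chi$, and so $F\in\rH^1_{\rm loc}$.  Changing $F$ on a null
  set affects neither $\mu$ nor~$\mu_n$, so we may assume that $F$ is
  continuous.  Fix $r\ge2$ and a continuous $G$ with compact support
  which equals $F$ on $[-r-1,r+1]$.  With $m=\lfloor n/3\rfloor$,
  lemma~\ref{L:block} gives $n\bar\E[|\Theta(G)|1_{\Omega_r}]\to0$
  along the subsequence.  Let $\tilde G$ be the convolution of $G$
  with a smooth probability density supported in $[-1,1]$.  By
  translation invariance of~$\bar\P$,
  \begin{equation*}
    n\,\bar\E\bigl[|\Theta(\tilde G)|1_{\Omega_{r-1}}\bigr]
    \le n\,\bar\E\bigl[|\Theta(G)|1_{\Omega_r}\bigr]\to0.
  \end{equation*}
  Taylor's formula gives
  $ng_{\tilde G}(a,b)=\frac h{12}\tilde G''(a)+\CO\bigl(h(\sqrt h+|b-a|)\bigr)$.
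  We realise $X$ and $X'$, for all~$n$, as grid values of two fixed
  Brownian bridges rescaled to $[0,mh]$, and apply Fatou's lemma.  It
  follows that
  \begin{equation*}
    \int_0^{1/3}\tilde G''(W_x)\,dx=\int_0^{1/3}\tilde G''(W'_x)\,dx
  \end{equation*}
  for almost all pairs of bridges with common end points which stay in
  $J=(-r+1,r-1)$.  Brownian bridges have full support, so by
  continuity the identity holds for all pairs of continuous paths in
  $J$ with common end points.  Comparing the constant path at $a\in J$
  with loops from $a$ which spend nearly all their time at $b\in J$,
  we get $\tilde G''(a)=\tilde G''(b)$.  Thus $\tilde G$ is quadratic
  on~$J$.  Shrinking the mollifier and then letting $r\to\infty$ shows
  that $F$ is quadratic.

  For the third statement, \eqref{E:first} and~\eqref{E:uniform} give
  \begin{equation}\label{E:lin}
    n(\rho-\rho_n)=\rho_n\bigl(nD_n(F)-\E(\rho_n\,nD_n(F))\bigr)+\CO(1/n)
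    \qquad\mbox{in $\rL^1$.}
  \end{equation}
  The $\rho_n$ are bounded in $\rL^q$ and converge to $\rho$
  in~$\rL^1$, hence in $\rL^{q_1}$ for $1<q_1<q$.  Conditioning
  \eqref{E:lin} on~$\Pi$ and using~\eqref{E:AQ} gives the first limit
  in~\eqref{E:limits}.  For the second, keep $\rho_n$ fixed and
  consider, for $G\in\CR$,
  \begin{align*}
    J_n(G)&=\E\bigl[\rho_n\bigl|nD_n(G)-\E(\rho_n\,nD_n(G))\bigr|\bigr],\\
    J(G)&=\tfrac1{12}\E_\mu\bigl|A(G)-\E_\mu A(G)+\sqrt{12Q(G)}\,N\bigr|.
  \end{align*}
  For $G\in\rC^2_c$ we get $J_n(G)\to J(G)$ from~\eqref{E:Taylor}, by
  conditioning on~$\Pi$.  By~\eqref{E:uniform}, the maps $J_n$ and $J$
  are Lipschitz for one of the norms $\|\cdot\|_{(\epsilon)}$,
  uniformly in~$n$.  Hence $J_n(F)\to J(F)$, and
  $n\hat\eps_n=J_n(F)+\CO(1/n)$ by~\eqref{E:lin}.
\end{proof}

If the singularities of $F$ lie in a bounded set, the two bounds
match.  We write $a_n\asymp a_n'$ if $ca_n'\le a_n\le Ca_n'$ for all
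large~$n$.

\begin{corollary}\label{C:order}
  Let $F=F_0+G$ be admissible and not quadratic, where $F_0\in\CR$ and
  $G$ is bounded with compact support.  Then
  \begin{equation*}
    \eps_n\asymp\hat\eps_n\asymp\frac1n+\sigma_n(G).
  \end{equation*}
  In particular, $\eps_n=\CO(1/n)$ if and only if
  $f\in\rL^2_{\rm loc}$.
\end{corollary}

\begin{proof}
  We have $\sigma_n(\chi F_0)\le h\|\chi F_0\|_{\rH^1}$ for every
  cutoff~$\chi$.  By \eqref{E:energy} and~\eqref{E:cutoff},
  $\sigma_n(\chi_kG)\le C\sigma_n(G)+Ch$.  This gives
  $b_n\le C(h+\sigma_n(G))$.  For the lower bound we use the second
  statement of theorem~\ref{T:main} with $\chi=1$ on the support
  of~$G$.
\end{proof}


\section{Averaged Drift and Two Space Dimensions}
\label{S:averaged}

By theorem~\ref{T:main}, no amount of smoothness makes the
scheme~\eqref{E:FE} better than first order for nonlinear drift.  The
obstruction is the conditional mean of $V-V_n$.  To remove it, we
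replace $F(u)$ by $\bar F(x,u)=\E F(u+\sqrt{v_n(x)}\,N)$, and $f$ by
$\partial_u\bar F$ in~\eqref{E:FE}.  The matrices and the noise are
unchanged.  The stationary distribution $\bar\mu_n$ of this scheme is
defined like $\mu_n$, with $V_n$ replaced by
\begin{equation*}
  \bar V_n=\int_0^1\bar F(x,U^{(n)}_x)\,dx=\E(V|\Pi).
\end{equation*}

\begin{theorem}\label{T:averaged}
  For admissible $F$ we have
  $\|\mu\circ\Pi^{-1}-\bar\mu_n\|_\TV\le Cb_n^2$.  If also $F\in\CR$,
  then
  \begin{equation*}
    n^2\,\|\mu\circ\Pi^{-1}-\bar\mu_n\|_\TV\to\tfrac1{24}\,\E_\mu\bigl|Q-\E_\mu Q\bigr|.
  \end{equation*}
\end{theorem}

\begin{proof}
  By Jensen's inequality, lemma~\ref{L:expand} applies with
  $V'=\bar V_n$.  We have $r\le2\|D_n(F)\|_p\le Cb_n$, and the first
  claim follows from~\eqref{E:second}.  If $F\in\CR$, then
  $r=\CO(1/n)$ and, by~\eqref{E:AQ},
  $n^2Y=n^2\Var(D_n(F)|\Pi)\to Q/12$ in every~$\rL^p$.  Since
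  $\rho'\to\rho$ in $\rL^{q_1}$ for $q_1<q$, the second claim also
  follows from~\eqref{E:second}.
\end{proof}

In two dimensions this averaging becomes Wick renormalisation.  Let
$\Lambda\subset\R^2$ be a bounded convex polygon.  For the rest of
this section $\nu=\mathcal N(0,\CG)$, where $\CG=(-\Delta)^{-1}$ with
Dirichlet boundary conditions, and operators are identified with their
kernels.  Let $F$ be a polynomial of even degree $k\ge2$ with negative
leading coefficient.  Define $\mu$ by~\eqref{E:mu} with
$V=\int_\Lambda\wick{F(U)}\,dx$, where colons denote Wick ordering
\citep[chapter~3]{Jan97}.  This is the Gibbs measure of the
renormalised equation
$\partial_tu=\Delta u+\wick{f(u)}+\sqrt2\,\partial_tw$, which was
solved on the torus by \citet{DPD03}.

Let $\CV_h\subset\rH^1_0(\Lambda)$ be the space of piecewise linear
elements on a triangulation of mesh size~$h$, taken from a
shape-regular, quasi-uniform family.  Let $(\varphi_j)$ be a basis of
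$\CV_h$ which is orthonormal for $\langle\nabla\cdot,\nabla\cdot\rangle$.
Point values of $U$ do not exist, so we replace interpolation by the
Ritz projection
\begin{equation*}
  \Pi U=\sum_j\langle\nabla U,\nabla\varphi_j\rangle\,\varphi_j,
\end{equation*}
whose coefficients are independent standard normal variables.  The
fields $u=\Pi U$ and $U-\Pi U$ are independent, with covariances
$\CG_h(x,y)=\sum_j\varphi_j(x)\varphi_j(y)$ and $\Gamma=\CG-\CG_h$.
As on the interval, the law of $u$ is the stationary distribution of
the linear finite element equation.  The equation with drift
$\wick{f(u)}$, Wick ordered with respect to $\CG_h(x,x)$, has the
stationary distribution $\mu_h$ whose density with respect to this law
is proportional to $\exp\bar V$, where
$\bar V=\int_\Lambda\wick{F(u)}\,dx$.

\begin{theorem}\label{T:2d}
  As $h\to0$ we have
  $\|\mu\circ\Pi^{-1}-\mu_h\|_\TV\asymp h^2|\log h|^{k-2}$.
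\end{theorem}

We put $\ell=|\log h|$ and use the standard estimates
\begin{equation}\label{E:FE2d}
  \|\Gamma\|_{\rL^2\to\rL^2}\le Ch^2,\qquad
  \|\Gamma\|_{\rL^2\to\rL^\infty}\le Ch,\qquad
  \sup_x\CG_h(x,x)\le C\ell.
\end{equation}
The first is the $\rL^2$ error bound for the Ritz projection on a
convex polygon.  The second follows from it by interpolation and
inverse estimates, and the third is the discrete Sobolev inequality
\citep[chapters 4 and~5]{BreSco02}.  We also use hypercontractivity:
a random variable $H$ in the sum of the Wiener chaoses of order at
most~$j$ satisfies $\|H\|_p\le C_{j,p}\|H\|_2$ and
$\nu(|H|>t\|H\|_2)\le C\exp(-ct^{2/j})$
\citep[chapters 5 and~6]{Jan97}.  Products and powers of kernels are
pointwise.

\begin{lemma}\label{L:kernels}
  For $i\ge1$ and $l\ge0$ let $K_{il}=\Gamma^i\CG_h^l$.  Its operator
  norm on $\rL^2(\Lambda)$ satisfies
  $\|K_{il}\|\le Ch^2\ell^{\,l+(i-2)^+}$.  For $a\ge1$ and
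  $0\le b\le a$, the random variable
  \begin{equation*}
    Y_{ilab}=\iint K_{il}(x,y)\,\wick{u_x^au_y^b}\,dx\,dy
  \end{equation*}
  satisfies $\|Y_{ilab}\|_2\le C\|K_{il}\|\,\ell^{a-1}$.
\end{lemma}

\begin{proof}
  Multiplying a kernel by $\sum_j\Phi_j(s)\Psi_j(t)$ increases its
  operator norm by a factor of at most $\sup|\Phi|\sup|\Psi|$, by the
  Cauchy--Schwarz inequality.  Each factor $\CG_h$ thus costs at most
  $C\ell$, and for the first claim it remains to consider $l=0$ and
  $i\ge2$.  From $0\le\CG(x,y)\le C+C\log^+(1/|x-y|)$ and
  $|\CG_h|\le C\ell$ we get
  $|\Gamma(x,y)|\le C\ell+C\log^+(h/|x-y|)$.  Distinguishing which of
  the two terms is larger and using~\eqref{E:FE2d}, we find
  \begin{equation*}
    \int|\Gamma(x,y)|^i\,dy
    \le C\ell^{i-2}\int\Gamma(x,y)^2\,dy+C\int\Bigl(\log^+\frac h{|x-y|}\Bigr)^i\,dy
    \le Ch^2\ell^{i-2}.
  \end{equation*}
  Schur's test gives the first claim.  Since $\CG_h=\CG-\Gamma$, the
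  same bound shows that every power of $\CG_h$ is bounded in
  $\rL^2(\Lambda^2)$, uniformly in~$h$.

  By Wick's formula, $\E Y_{ilab}^2$ is a finite sum of integrals over
  $\Lambda^4$ of
  \begin{equation*}
    \CG_h(x,x')^{a-j}\,
    \Bigl[K_{il}(x,y)K_{il}(x',y')\,\CG_h(x,y')^j\,\CG_h(x',y)^j\Bigr]\,
    \CG_h(y,y')^{b-j},\qquad0\le j\le b.
  \end{equation*}
  As a kernel in the variables $s=(x,x')$ and $t=(y,y')$, the bracket
  has norm at most $C\|K_{il}\|^2\ell^{2j}$.  This bounds the integral
  as required if $j\le a-1$.  If $j=a=b$, exchanging $x'$ and $y'$
  turns the integral into the one with $j=0$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{T:2d}]
  The binomial formula for Wick powers gives
  \begin{equation*}
    V=\sum_{i=0}^k\frac1{i!}\int\wick{F^{(i)}(u)}\;\wick{(U-u)^i}\,dx.
  \end{equation*}
  Hence $\E(V|\Pi)=\bar V$ and
  \begin{equation*}
    Y=\Var(V|\Pi)=\sum_{i=1}^k\frac1{i!}\iint\Gamma(x,y)^i\,
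      \wick{F^{(i)}(u_x)}\;\wick{F^{(i)}(u_y)}\,dx\,dy.
  \end{equation*}
  We expand using
  $\wick{u_x^s}\,\wick{u_y^t}=\sum_ll!\binom sl\binom tl\CG_h(x,y)^l\,\wick{u_x^{s-l}u_y^{t-l}}$.
  By symmetry, $Y$ is a linear combination, with coefficients
  independent of~$h$, of the $Y_{ilab}$ with $i\ge1$, $a\ge b\ge0$ and
  $i+l+a\le k$.  The terms with $a=0$ are constant and the others are
  centred.  Lemma~\ref{L:kernels} gives
  \begin{equation}\label{E:Y}
    \|V-\bar V\|_2^2=\E Y\le Ch^2\ell^{k-1},\qquad
    \|Y-\E Y\|_2\le Ch^2\ell^{k-2}.
  \end{equation}

  We show that the second bound is sharp.  Let $v\in\CV_h$ be the
  interpolant of a fixed smooth bump function, normalised to
  $\|\nabla v\|_{\rL^2}=1$.  Then $0\le v\le C$, and $v\ge c$ on a
  fixed closed disc $\mathbb D\subset\Lambda$ for small~$h$.  The
  variable $\xi=\langle\nabla u,\nabla v\rangle$ is standard normal
  with $\E(\xi u_x)=v(x)$.  Thus $\E[(\xi^2-1)Y_{ilab}]$ equals
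  $2\langle v^a,K_{il}v^b\rangle$ if $a+b=2$ and vanishes otherwise.
  By lemma~\ref{L:kernels} these terms are $\CO(h^2\ell^{k-3})$, except
  when $(i,l,a,b)=(1,k-2,1,1)$.  The coefficient of this exceptional
  term in $Y$ is a positive multiple of the squared leading
  coefficient of~$F$.

  For each triangle $T$, let $b_T\ge0$ be the product of its
  barycentric coordinates, extended by zero and normalised to
  $\|\nabla b_T\|_{\rL^2}=1$.  Then $b_T\le C$ and $\int b_T\asymp h^2$.
  In $\rH^1_0$ the $b_T$ are orthonormal and orthogonal to~$\CV_h$, so
  $\Gamma-\sum_Tb_T\otimes b_T$ is positive semidefinite.  This
  property survives multiplication by $\CG_h^{k-2}$.  As $k$ is even,
  we get
  \begin{equation*}
    \langle v,K_{1,k-2}v\rangle
    \ge c\sum_{T\subset\mathbb D}\iint b_T(x)b_T(y)\,\CG_h(x,y)^{k-2}\,dx\,dy.
  \end{equation*}
  For $T\subset\mathbb D$ we have $\CG\ge c\ell$ on $T\times T$, while
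  the mean of $|\Gamma|$ over $T\times T$ is bounded, by the second
  estimate in~\eqref{E:FE2d}.  By Jensen's inequality each summand is
  at least $ch^4\ell^{k-2}$, and there are at least $ch^{-2}$ of them.
  Therefore
  \begin{equation}\label{E:Ylower}
    \|Y-\E Y\|_2\ge2^{-1/2}\,\E[(\xi^2-1)Y]\ge ch^2\ell^{k-2}.
  \end{equation}

  Next we check that $\e^V\in\rL^2$, by the argument of \citet{Nel66}.
  From $\CG_h(x,x)\le C\ell$ we get $\bar V\le C\ell^{k/2}$.  By
  \eqref{E:Y} and hypercontractivity,
  $\nu(V>C\ell^{k/2}+1)\le C\exp(-ch^{-1/k})$.  Applied to the uniform
  refinements of one triangulation, this shows that $V^+$ has all
  exponential moments.

  Lemma~\ref{L:expand} now applies with $V'=\bar V$, $q=2$ and
  $r\le Ch\ell^{(k-1)/2}$, and gives
  \begin{equation*}
    \|\mu\circ\Pi^{-1}-\mu_h\|_\TV
    =\tfrac12\E\bigl[\rho'\,|Y-\E(\rho'Y)|\bigr]+o(h^2).
  \end{equation*}
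  Since $\rho'$ is bounded in $\rL^2$, the upper bound follows
  from~\eqref{E:Y}.  For the lower bound, hypercontractivity and the
  Paley--Zygmund inequality give a $c_0>0$ such that
  $|Y-\E(\rho'Y)|\ge\frac12\|Y-\E Y\|_2$ with probability at
  least~$c_0$.  Since $\|\bar V\|_1\le\|V\|_1$ and
  $\E\,\e^{\bar V}\le\E\,\e^V$, we also have $\rho'\ge c$ with
  probability at least $1-c_0/2$.  Together with~\eqref{E:Ylower} this
  completes the proof.
\end{proof}


\section{Examples}
\label{S:examples}

We first settle the case left out of the lower bound in
theorem~\ref{T:main}.  If $F$ is admissible and quadratic, then
$\bar V_n-V_n$ is constant and so $\mu_n=\bar\mu_n$.  By
theorem~\ref{T:averaged}, $\eps_n\asymp1/n^2$ when $F''\neq0$.  For
instance, the Ornstein--Uhlenbeck example of \citet{Voss12} has
$f(u)=-c^2u$, and with $\mathcal I=\int_0^1U_x^2\,dx$ we get
\begin{equation*}
  n^2\eps_n\to\frac{c^4}{24}\,\E_\mu\bigl|\mathcal I-\E_\mu\mathcal I\bigr|.
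\end{equation*}
If $F$ is affine, then $V-V_n$ is independent of $\Pi U$ and
$\eps_n=0$.

\smallskip

As a second example, take the Allen--Cahn drift $f(u)=u-u^3$.  Here
$A=1-3\mathcal I$, so
\begin{equation*}
  n\eps_n\to\tfrac14\,\E_\mu\bigl|\mathcal I-\E_\mu\mathcal I\bigr|>0.
\end{equation*}
The averaged drift is $u-u^3-3v_n(x)u$.  Adding this one linear term
to the scheme reduces the error to order $1/n^2$.  On a convex
polygon, theorem~\ref{T:2d} shows that the error for the renormalised
Allen--Cahn equation is of order $h^2|\log h|^2$.

\smallskip

Finally, let $F(u)=-|u|^\alpha$ with $0<\alpha<2$.  After a smooth
cutoff, the modulus of its Fourier transform is of order
$|\xi|^{-1-\alpha}$, and corollary~\ref{C:order} gives
\begin{equation*}
  \eps_n\asymp
  \begin{cases}
    n^{-3/4-\alpha/2} & \mbox{if $\alpha<1/2$,}\\
    n^{-1}\sqrt{\log n} & \mbox{if $\alpha=1/2$,}\\
    n^{-1} & \mbox{if $\alpha>1/2$.}
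  \end{cases}
\end{equation*}
In the same way, the step potential $F=1_{(0,\infty)}$, whose drift is
a Dirac mass, has $\eps_n\asymp n^{-3/4}$.  For this potential the
averaged scheme has error $\CO(n^{-3/2})$.


\end{document}
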